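# A short proof of the Kuranishi theorem for conically singular SU(3)-instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutwein and Wang proved that the moduli space of conically singular SU(3)-instantons, with prescribed tangent cones and moving singular points, has Kuranishi charts of an explicit virtual dimension and does not depend on the decay rate. We give a much shorter proof. It uses no framed moduli space, no Banach manifold of gauge orbits and no nonlinear iteration on decay rates. The charts and the independence of the rate come from a single argument.

## 1. Introduction

### The theorem

Let $Z$ be a closed connected 6-manifold with an SU(3)-structure $(\omega,\Omega)$ such that
$$d^*\omega=0\quad(\text{equivalently } d\omega^2=0),\qquad d\Omega=w_1\omega^2,\quad w_1\in\mathbb R .$$
Let $J$ be its almost complex structure, and put $J^*a=a\circ J$ for 1-forms $a$. Let $G\subset O(n)$ be a compact Lie group. A $G$-connection $A$ is an *instanton* if $\Lambda F_A=0$ and $F_A\wedge\operatorname{Im}\Omega=0$, that is, if $F_A$ is a primitive $(1,1)$-form. For sections $\xi_1,\xi_2$ of the adjoint bundle and a 1-form $a$ with values in it, set
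$$L_A(\xi_1,\xi_2,a)=\big(d_A^*a,\ \Lambda d_Aa,\ *(d_Aa\wedge\operatorname{Im}\Omega)+d_A\xi_1+J^*d_A\xi_2\big).$$

Fix $N\ge1$ and connections $A_i$ on $G$-bundles $P_i\to S^5$, for $1\le i\le N$. Assume that their pull-backs to flat $\mathbb C^3\setminus0$, also denoted $(P_i,A_i)$, are instantons. We use the following terms.

- $A_i$ is *irreducible* if the only gauge transformations preserving it are central. It is *infinitesimally irreducible* if its adjoint bundle has no nonzero parallel section. The first condition implies the second when $G$ has finite centre.
- $\mathrm{Stab}_i$ is the group of automorphisms of $(P_i,A_i)$ that cover an element of SU(3).
- $k_i(\nu)$ is the dimension of the space of solutions of $L_{A_i}u=0$ on $\mathbb C^3\setminus 0$ whose Cartesian components are homogeneous of degree $\nu$.
- $\bar\mu_i=\min(\{\nu\in(-1,0):k_i(\nu)\neq0\}\cup\{0\})$. A rate $\mu\in\mathbb R^N$ is *admissible* if $-1<\mu_i<\bar\mu_i$ for all $i$.

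A *conically singular connection of rate* $\mu\in(-1,0)^N$ is a triple $\mathbb A=(S,P,A)$. Here $S=(s_1,\dots,s_N)$ consists of distinct points, and $A$ is a connection on a $G$-bundle $\pi:P\to Z\setminus S$ that admits a *framing* at each $s_i$. A framing is a chart centred at $s_i$, whose derivative $e_i:\mathbb C^3\to T_{s_i}Z$ is an SU(3)-frame, together with an identification of $P$ with $P_i$ over the punctured ball in which
$$|\nabla_{A_i}^k(A-A_i)|=O(r^{\mu_i-k})\qquad\text{for all }k\ge0 .$$
Let $\mathcal B_\mu$ be the set of such triples modulo all bundle isomorphisms covering the identity. Let $\mathcal M_\mu\subset\mathcal B_\mu$ be the subspace of instantons. The topology is that of [GW] and is recalled in §2.

**Theorem.** *Let the $A_i$ be infinitesimally irreducible and let $\mu$ be admissible.*

1. *For $[\mathbb A]\in\mathcal M_\mu$, the group $\Gamma$ of gauge transformations preserving $A$ is finite. The kernel $W_1$ and cokernel $W_2$ of the deformation operator (§7) are finite-dimensional. There is a smooth $\Gamma$-equivariant map $\mathrm{ob}:W_1\to W_2$, with $\mathrm{ob}(0)=0$, such that a neighbourhood of $[\mathbb A]$ is homeomorphic to a neighbourhood of $0$ in $\mathrm{ob}^{-1}(0)/\Gamma$.*
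2. *The virtual dimension is*
$$\dim W_1-\dim W_2=\sum_{i=1}^N\Big(6+(8-\dim\mathrm{Stab}_i)-\sum_{-5/2<\nu<\mu_i}k_i(\nu)-\tfrac12k_i(-\tfrac52)\Big).$$
3. *$\mathcal M_\mu$ is independent of the admissible rate $\mu$, both as a set and as a topological space.*
4. *If the $A_i$ are also irreducible, then $\Gamma$ acts trivially and $k_i(-\frac52)=0$ for all $i$.*

For irreducible cones and a group with finite centre, this is the main theorem of Gutwein and Wang, the first theorem in the introduction of [GW]. They also state the extension to infinitesimally irreducible cones, but without the term $\frac12k_i(-\frac52)$. Their index computation presupposes that this term vanishes. Part 4 justifies this for irreducible cones, and §8 gives an infinitesimally irreducible cone for which it fails.

### Previous work

Deformations of singular instantons on a fixed bundle were studied in dimensions 7 and 8 by Wang [W1] and Solé-Farré [SF]. Moving the singular points by a finite-dimensional space of frames goes back to Joyce's work on special Lagrangians [J].

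The only previous proof of the theorem that I know is that of [GW]. It constructs a moduli space of framed connections, determines its local structure using two weighted gauge groups and weighted estimates for isotopies, and then divides out the framings (§§3–4 there). Next it proves a slice theorem at every admissible rate and builds the charts (§5.2). Independence of the rate requires a further nonlinear bootstrap, which is sketched in §5.3.

### What is new

Three observations replace most of that construction.

- **Decay is a linear question.** The gauge-covariant form $\iota_{r\partial_r}F_A$ solves a linear elliptic equation. One application of linear theory shows that every conically singular instanton has every admissible rate (§4).
- **Diffeomorphisms become smooth on the real blow-up.** They can then be lifted to the bundle over a compact manifold with boundary. One lemma replaces the theory of framed connections (§5).
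- **Gauge fixing is needed only at a very weak rate $\sigma$.** We construct continuous maps $\mathrm{ob}^{-1}(0)/\Gamma\to\mathcal M_\mu\to\mathcal M_\sigma$ and invert the composite locally. This proves parts 1 and 3 together (§7).

The augmented equation and the deformation operator are those of [GW]. Coulomb gauge and finite-dimensional reduction are classical [DK, §4.2]. No result of [GW] is used.

## 2. Conventions and standard tools

**Weighted spaces.** Let $\rho>0$ be smooth on $Z\setminus S$ and equal to $r$ near $S$. For $\lambda\in\mathbb R^N$, read $\rho^\lambda$ as $r^{\lambda_i}$ near $s_i$. A real number denotes a constant weight. Fix $\alpha\in(0,1)$. The norm of $C^{k,\alpha}_\lambda$ is $\sum_{j\le k}\sup\rho^{j-\lambda}|\nabla_A^ju|$ plus the correspondingly scaled Hölder seminorm. Let $C^\infty_\lambda$ be the Fréchet space $\bigcap_kC^{k,\alpha}_\lambda$.

Changing the smooth metric or the charts, or adding an element of $C^\infty_{-1}$ to $A$, gives equivalent norms. In particular these spaces do not depend on the framing. Weights add under multiplication, and $F_A\in C^\infty_{-2}$. Smooth tensors on $Z$ embed continuously in $C^\infty_0$, and those vanishing on $S$ embed continuously in $C^\infty_1$.

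**The topology.** Let $\mathcal D_S$ be the space, with the $C^\infty$ topology, of diffeomorphisms $f$ of $Z$ such that $f^*(\omega,\Omega)=(\omega,\Omega)$ at the points of $S$. For $(f,a)\in\mathcal D_S\times C^\infty_\mu$, let $j_{\mathbb A}(f,a)$ be the connection $A+a$ on the bundle $f\circ\pi:P\to Z\setminus f(S)$. The images under all the maps $j_{\mathbb A}$ of small open product neighbourhoods of $(\mathrm{id},0)$ generate a topology on triples. The space $\mathcal B_\mu$ has the quotient topology.

Each $j_{\mathbb A}$ is injective. If $\mathbb A'=j_{\mathbb A}(f,a)$, then $j_{\mathbb A'}(f',f_*a')=j_{\mathbb A}(f'f,a+a')$. So two of these maps either have disjoint images or differ by a homeomorphism of their domains, and each is an open embedding. An isomorphism of triples matches their basic neighbourhoods element by element, so the quotient map is open. Hence
$$q:\mathcal D_S\times C^\infty_\mu\to\mathcal B_\mu,\quad q(f,a)=[j_{\mathbb A}(f,a)],\quad\text{is continuous and open.}\tag{1}$$

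**Linear theory.** We use the Lockhart–McOwen theory [LM] in its Hölder form [MP]; see also [Ma] and [HHN, §2.1]. Let $D$ be an elliptic operator of order $m$ on $Z\setminus S$. Suppose it is asymptotic at $s_i$ to an elliptic operator $D_i$ that is homogeneous of degree $-m$ under dilations. This means that the coefficient of $\nabla^j$ in $D-D_i$ lies in $C^\infty_{j-m+\epsilon}$ for some $\epsilon>0$.

Let $n_i(\nu)$ be the dimension of the space of complex solutions of $D_iu=0$ that are finite sums of terms $r^z(\log r)^ju_{z,j}(\theta)$ with $\operatorname{Re}z=\nu$. It is finite, and vanishes outside a discrete set. Call $\lambda$ *noncritical* if $n_i(\lambda_i)=0$ for all $i$.

- **(E1)** $\|u\|_{C^{k+m,\alpha}_\lambda}\le C(\|Du\|_{C^{k,\alpha}_{\lambda-m}}+\|u\|_{C^0_\lambda})$ whenever the right side is finite.
- **(E2)** For noncritical $\lambda$, the map $D:C^{k+m,\alpha}_\lambda\to C^{k,\alpha}_{\lambda-m}$ is Fredholm. For noncritical $\lambda\le\lambda'$,
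$$\operatorname{ind}_\lambda D-\operatorname{ind}_{\lambda'}D=\sum_i\sum_{\lambda_i<\nu<\lambda_i'}n_i(\nu).$$
If $D$ is formally self-adjoint, then $\operatorname{ind}_\lambda D=-\operatorname{ind}_{m-6-\lambda}D$.
- **(E3)** If each $n_i$ vanishes on $[\lambda_i,\lambda_i']$, then $u\in C^{k+m,\alpha}_\lambda$ and $Du\in C^{k,\alpha}_{\lambda'-m}$ imply $u\in C^{k+m,\alpha}_{\lambda'}$.

**Gauge transformations.** The relation $g^*(A+a)=A+a'$ reads
$$d_Ag=ga'-ag.\tag{2}$$
With Arzelà–Ascoli it gives the following standard fact.

- **(C)** If $B_n\to B$ and $g_n^*B_n\to B'$ smoothly on a closed manifold, then a subsequence of $g_n$ converges smoothly to some $g$ with $g^*B=B'$.

**Symmetries of the cones.** The group $\mathrm{Stab}_i$ is a closed group of isometries of the compact manifold $P_i$ with its connection metric. By Myers–Steenrod [MS] it is a compact Lie group acting smoothly. Let $H_i\subset\mathrm{SU}(3)$ be its image. Infinitesimal irreducibility makes $\mathrm{Stab}_i\to H_i$ a finite covering.

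## 3. The linear operators

**Lemma 1.** *There is $\delta>0$, depending only on the cones, such that $\Delta_A=d_A^*d_A:C^{2,\alpha}_\lambda\to C^{0,\alpha}_{\lambda-2}$ is invertible on sections of the adjoint bundle for every conically singular $A$ and every $\lambda\in[-2,\delta]$.*

*Proof.* On the cone, $r^2\Delta=-(r\partial_r)^2-4r\partial_r+\Delta_{S^5}$. The exponents $z$ therefore satisfy $z(z+4)=\kappa$, where $\kappa$ is an eigenvalue of the Laplacian of $A_i$ on $S^5$. Infinitesimal irreducibility gives $\kappa>0$. So no weight in $[-4,\delta]$ is critical when $\delta$ is small.

By (E2) the index is zero at weight $-2$, and hence on all of $[-2,\delta]$. By (E3), any $\xi$ in the kernel is $O(r^\delta)$. Since $|\xi|^2$ is subharmonic, $\xi=0$ by the maximum principle. ∎

The group $\Gamma$ is a compact Lie group whose Lie algebra consists of parallel sections. These are bounded, so **$\Gamma$ is finite** by Lemma 1.

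Suppose $A_1$ is irreducible and $\gamma\in\Gamma$. By (C), the restrictions of $\gamma$ to small spheres about $s_1$ subconverge to a gauge transformation preserving $A_1$, which is a central element $z$. Since $|\gamma-z|$ is constant, $\gamma=z$. So **in the irreducible case $\Gamma$ is central**, and it acts trivially on the adjoint bundle.

We shall use the pointwise identities
$$J^*a=-\tfrac12*(a\wedge\omega^2),\qquad\Lambda\beta=\tfrac12*(\beta\wedge\omega^2),\qquad J^*{*}(\beta\wedge\operatorname{Im}\Omega)=*(\beta\wedge\operatorname{Re}\Omega)\tag{3}$$
for 1-forms $a$ and 2-forms $\beta$. The last says that $*(\beta\wedge\Omega)$ has type $(1,0)$.

**Lemma 2.** *Suppose that $\Lambda F_A=0$, that $d_A(\beta\wedge\Omega)=0$, and that*
$$*(\beta\wedge\operatorname{Im}\Omega)+d_A\xi_1+J^*d_A\xi_2=0.$$
*Then $\Delta_A\xi_1=\Delta_A\xi_2=0$.*

*Proof.* Apply $d_A^*$ and $d_A^*J^*$ to the equation. By (3), both kill the first term. Also $d_A^*J^*d_A\xi=\pm[\Lambda F_A,\xi]=0$, because $d\omega^2=0$. ∎

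For a vector field $X$, write $\mathcal L_X=d_A\iota_X+\iota_Xd_A$.

**Lemma 3.** *For $D=L_A$ one has $n_i=k_i$. At an admissible weight $\mu$,*
$$\operatorname{ind}_\mu L_A=-\sum_i\Big(\tfrac12k_i(-\tfrac52)+\sum_{-5/2<\nu<\mu_i}k_i(\nu)\Big).$$
*If $A_i$ is irreducible, then $k_i(-\frac52)=0$.*

The polar form and the duality used below appear in [W2]. The use of holonomy around Hopf circles follows [BH].

*Proof.* The operator $L_A$ is formally self-adjoint. Indeed, $d_A^*(\xi\omega)=J^*d_A\xi$ by (3). Also $\int\langle a'\wedge d_Aa\rangle\wedge\operatorname{Im}\Omega$ is symmetric in compactly supported $a,a'$, because $d\operatorname{Im}\Omega=0$.

The symbol of $L_A$ is the skew map
$$c(v)(\xi_1,\xi_2,a)=\big(-a(v),\ a(Jv),\ \xi_1v^\flat-\xi_2(Jv)^\flat+*(v^\flat\wedge a\wedge\operatorname{Im}\Omega)\big).$$
In standard coordinates, with $v=\partial_1$, the last term sends $dx^1,\dots,dx^6$ to $0,0,-dx^5,dx^6,dx^3,-dx^4$. So $c(\partial_1)^2=-1$, and SU(3)-equivariance gives $c(v)^2=-|v|^2$. Thus $L_A$ is elliptic.

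On the cone, $L=\sum c_j\nabla_j$ with constant Clifford matrices $c_j$, and
$$c(x)L=M-r\partial_r,\qquad M=\sum_{j<k}c_jc_k(x_j\nabla_k-x_k\nabla_j).$$
Each summand of $M$ is a product of two commuting skew operators on $S^5$. So $M$ is symmetric, and has real eigenvalues and no Jordan blocks. Hence all exponents are real and no logarithms occur, which means $n_i=k_i$.

By (E2), the indices at the weights $-\frac52\pm\epsilon$ are opposite and differ by $\sum_ik_i(-\frac52)$. The index formula follows from (E2).

For the last claim, let $u=(\xi_1,\xi_2,a)$ be a solution on the cone of degree $-\frac52$. Lemma 2 applies with $\beta=d_{A_i}a$, since $F_{A_i}\wedge\Omega=0$. The weight $-\frac52$ is not critical for $\Delta$, so $\xi_1=\xi_2=0$. The Clifford relations give
$$L(c(x)u)=-6u-2r\partial_ru=-u,\qquad\text{hence}\qquad L\big(r^{-1}c(x)u\big)=0 .$$
So $r^{-1}c(x)u$ is another solution of degree $-\frac52$, and its first two components vanish too. This says $a(X)=a(JX)=0$, where $X=r\partial_r$.

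The equation $Lu=0$ now shows that $d_{A_i}a$ has type $(1,1)$. Therefore
$$\mathcal L_{JX}a=\iota_{JX}d_{A_i}a=-J^*\iota_Xd_{A_i}a=-J^*\mathcal L_Xa=\tfrac32J^*a .$$
Let $\phi_t$ be the horizontal lift of the rotation $e^{it}$. Integrating gives $\phi_{2\pi}^*a=e^{3\pi J^*}a=-a$. On the other hand, $\iota_{JX}F_{A_i}=-J^*\iota_XF_{A_i}=0$, so $\phi_{2\pi}$ is a gauge transformation preserving $A_i$. If $A_i$ is irreducible, $\phi_{2\pi}$ is central and fixes $a$. Hence $a=0$. ∎

This completes the proof of part 4 of the Theorem.

## 4. Every instanton has every admissible rate

**Lemma 4.** *A conically singular instanton of any rate has a framing of rate $\mu$, for every admissible $\mu$.*

*Proof.* We may assume that the given rate is a constant $\sigma$ with $-1<\sigma\le\min_i\mu_i$. Let $X$ be a smooth vector field on $Z$ equal to $r\partial_r$ near $S$. Put $F=F_A$ and $b=\iota_XF$. Since $\iota_XF_{A_i}=0$, we have $b\in C^\infty_\sigma$. We claim that
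$$L_A(0,0,b)\in C^\infty_{-1}.\tag{4}$$

The Bianchi identity gives $d_Ab=\mathcal L_XF$. Let $\psi$ be $\omega^2$ or $\operatorname{Im}\Omega$. Applying $\mathcal L_X$ to $F\wedge\psi=0$ gives
$$d_Ab\wedge\psi=-F\wedge\big(\mathcal L_X\psi-(\deg\psi)\psi\big).$$
The form in parentheses is smooth and vanishes on $S$, so the right side lies in $C^\infty_{-1}$. This handles the last two components of (4).

For the first component, in an orthonormal frame $(v_j)$ we have
$$d_A^*b=-(d_A^*F)(X)-\sum_jF(\nabla_{v_j}X-v_j,\ v_j).$$
Both $X$ and $\nabla X-\mathrm{id}$ vanish on $S$. Since $*F=-\omega\wedge F$, we also have $d_A^*F=*(d\omega\wedge F)\in C^\infty_{-2}$. This proves (4).

Now $C^\infty_{-1}\subset C^\infty_{\mu-1}$, and $k_i$ vanishes on $[\sigma,\mu_i]$. So (E3) gives $b\in C^\infty_\mu$.

It remains to pass to radial gauge. Near $s_i$ write $A=A_i+a$ and $t=\log r$. A 1-form lies in $C^\infty_\lambda$ exactly when it is $O(e^{(\lambda+1)t})$, with all derivatives, in the cylinder metric. Solve the linear ODE
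$$\partial_tg=-a(\partial_t)g,\qquad g(-\infty)=1.$$
Its coefficient is $O(e^{(\sigma+1)t})$ with all derivatives. The same holds for $g-1$, by differentiating the equation and applying Gronwall's inequality.

After changing the framing by $g$, we still have $a\in C^\infty_\sigma$, and now $a(\partial_t)=0$. Thus $\partial_ta=b$, and $a=\int_{-\infty}^tb\,dt$ lies in $C^\infty_\mu$. ∎

Framings are not part of the data of a triple. So the sets $\mathcal M_\mu$ coincide for all admissible $\mu$. For $\sigma\le\mu$ the identity map $\mathcal M_\mu\to\mathcal M_\sigma$ is continuous, by (1).

**From now on** fix an admissible $\mu$ and an instanton $\mathbb A$ with framings of rate $\mu$. Fix also a constant $\sigma$ with
$$-1<\sigma\le\min(\mu_1,\dots,\mu_N,\delta-1).$$
The letter $q$ denotes the map (1) at rate $\sigma$.

## 5. Moving the singular points

Put $d=\sum_i(14-\dim\mathrm{Stab}_i)$.

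**Lemma 5.** *There are a neighbourhood $T$ of $0\in\mathbb R^d$ and a smooth family $(f_p)_{p\in T}$ in $\mathcal D_S$, with $f_0=\mathrm{id}$, such that:*

*(a) If $q(f_p,a)=q(f_{p'},a')$, then $p=p'$.*

*(b) There is a continuous map $(f,a)\mapsto(p,a')\in T\times C^\infty_\sigma$, defined near $(\mathrm{id},0)$ and sending it to $(0,0)$, with $q(f,a)=q(f_p,a')$.*

*Proof.* **The family.** Let $\mathcal F$ be the SU(3)-frame bundle of $Z$. The manifold $Y=\prod_i\mathcal F/H_i$ has dimension $d$. Define
$$\tau:\mathcal D_S\to Y,\qquad\tau(f)=([df\circ e_i])_i .$$
Identify $T$ with a coordinate neighbourhood centred at $\tau(\mathrm{id})$. Represent $p\in T$ by frames $e_i(p)$ that depend smoothly on $p$, with $e_i(0)=e_i$.

In the chart at $s_i$, the frame $e_i(p)$ is a pair $(v,K)\in\mathbb R^6\times GL_6(\mathbb R)$. Let $\eta$ be a cut-off function equal to $1$ near $0$. Put
$$f_p(x)=x+\eta(|x|)(v+Kx-x)$$
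in each chart, and $f_p=\mathrm{id}$ elsewhere. For small $T$ this is an element of $\mathcal D_S$ with $\tau(f_p)=p$. (Any other smooth local section of $\tau$ through $\mathrm{id}$, such as the family in [GW], would serve equally well.)

**The blow-up.** Replace each chart ball by $[0,R)\times S^5$ to obtain a compact manifold with boundary $\hat Z$. The framings extend $P$ to a bundle $\hat P\to\hat Z$. Choose a smooth connection $B$ on $\hat P$ equal to $A_i$ near the $i$th boundary sphere. Then $A-B\in C^\infty_\sigma$.

A 1-form lies in $C^\infty_\sigma$ exactly when its coefficients in the coordinates $(\log r,\theta)$ are $O(r^{\sigma+1})$ with all derivatives. This has two consequences.

(i) Smooth 1-forms on $\hat Z$ that pull back to zero on $\partial\hat Z$ embed continuously in $C^\infty_0\subset C^\infty_\sigma$.

(ii) Smooth automorphisms of $\hat P$ near the identity act jointly continuously on $C^\infty_\sigma$. Indeed, the underlying diffeomorphisms have the form $(r,\theta)\mapsto(r\varphi,\vartheta)$, with $\varphi>0$ and $\vartheta$ smooth. So smooth convergence on $\hat Z$ gives uniform convergence of all derivatives in $(\log r,\theta)$. The claim follows from the chain rule and the mean value theorem.

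Let $h$ be a diffeomorphism of $Z$ near the identity that fixes each $s_i$, with derivative $U_i\in\mathrm{SU}(3)$ in the chart at $s_i$. Then
$$h(r\theta)=r\,\ell(r,\theta),\qquad\ell(r,\theta)=\int_0^1dh_{sr\theta}(\theta)\,ds,$$
and $\ell$ is smooth and nowhere zero. So $h$ extends to the diffeomorphism $\hat h=(r|\ell|,\ell/|\ell|)$ of $\hat Z$. It equals $U_i$ on the $i$th boundary sphere.

Give $\hat Z$ a metric that is a product near the boundary. Parallel transport for $B$ along the short geodesic from $x$ to $\hat h(x)$ defines a smooth automorphism $\Theta_h$ of $\hat P$ covering $\hat h$. It depends continuously on $h$, and $\Theta_{\mathrm{id}}=\mathrm{id}$.

**Proof of (a).** The map $h=f_{p'}^{-1}f_p$ fixes each $s_i$, and some automorphism of $P$ covering $h$ pulls $A+a'$ back to $A+a$. Write this automorphism as $\Theta_h\circ g$, where $g$ is a gauge transformation over $Z\setminus S$.

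Restrict to $\{r\}\times S^5$ and let $r\to0$. By (ii), the connections $\Theta_h^*(A+a')$ and $A+a$ converge smoothly to $\Theta_h^*A_i$ and $A_i$. By (C), these limits are gauge equivalent. Thus $U_i\in H_i$ for all $i$, which says $\tau(f_p)=\tau(f_{p'})$.

**Proof of (b).** Put $p=\tau(f)$ and $h=f^{-1}f_p$. Then $h$ fixes each $s_i$, and $U_i\in H_i$ is close to $1$. Let $\tilde U_i\in\mathrm{Stab}_i$ be the lift of $U_i$ close to $1$. Over the $i$th boundary sphere, $\Theta_h^{-1}\tilde U_i$ is a gauge transformation close to $1$, so it equals $\exp\zeta_i$ with $\zeta_i$ small. Set
$$\tilde h=\Theta_h\circ\exp\Big(\sum_i\eta(r)\zeta_i\Big).$$
This is a smooth automorphism of $\hat P$, continuous in $f$, which preserves $A_i$ on the $i$th boundary sphere. By (i) and (ii),
$$a':=\tilde h^*(A+a)-A=(\tilde h^*B-B)+\tilde h^*(A+a-B)-(A-B)$$
lies in $C^\infty_\sigma$ and is continuous in $(f,a)$. Since $f\pi\tilde h=f_p\pi$, we have $q(f,a)=q(f_p,a')$. ∎

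## 6. Coulomb gauge

**Lemma 6.** *(a) For small $a\in C^{1,\alpha}_\sigma$ there is a $C^{2,\alpha}_{\rm loc}$ gauge transformation taking $A+a$ to $A+\hat a$, where $d_A^*\hat a=0$. The map $a\mapsto\hat a$ is continuous in $C^{1,\alpha}_\sigma$ and fixes $0$.*

*(b) Suppose $a,a'\in C^{1,\alpha}_\sigma$ are small and $d_A^*a=d_A^*a'=0$. Then every gauge transformation $g$ of $P$ with $g^*(A+a)=A+a'$ lies in $\Gamma$.*

*Proof.* For $\lambda\in\{0,\sigma+1\}$, consider
$$\Phi:C^{2,\alpha}_\lambda\times C^{1,\alpha}_{\lambda-1}\to C^{0,\alpha}_{\lambda-2},\qquad\Phi(\xi,a)=d_A^*\big(e^{-\xi}d_Ae^\xi+e^{-\xi}ae^\xi\big).$$
Since $\lambda\ge0$, this map is a convergent power series and hence smooth. Its $\xi$-derivative at $0$ is $\Delta_A$, which is invertible by Lemma 1. The implicit function theorem at $\lambda=\sigma+1$ gives (a).

If (b) fails, there are counterexamples with $a_n,a_n'\to0$ and $g_n\notin\Gamma$. By (2), $|d_Ag_n|\le\epsilon_n\rho^\sigma$ with $\epsilon_n\to0$. So a subsequence converges locally uniformly to some $\gamma\in\Gamma$. The convergence is uniform because $r^\sigma$ is integrable along rays. Differentiating (2) then shows that $g_n\to\gamma$ in $C^{2,\alpha}_0$.

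Thus $g_n\gamma^{-1}=e^{\xi_n}$ with $\xi_n\to0$ in $C^{2,\alpha}_0$. Since $\gamma$ is parallel, $\Phi(\xi_n,a_n)=0=\Phi(0,a_n)$. Uniqueness in the implicit function theorem at $\lambda=0$ gives $\xi_n=0$ for large $n$, a contradiction. ∎

## 7. Proof of parts 1–3

**Step 1: the equation.** A subscript $p$ refers to the structure $f_p^*(\omega,\Omega)$. This structure satisfies the same hypotheses as $(\omega,\Omega)$ and agrees with it on $S$. The class $q(f_p,a)$ is an instanton exactly when $A+a$ is an instanton for this structure.

For $u=(\xi_1,\xi_2,a)$ define the $\Gamma$-equivariant map
$$\mathfrak F(p,u)=\big(d_A^*a,\ \Lambda_pF_{A+a},\ *_p(F_{A+a}\wedge\operatorname{Im}\Omega_p)+d_{A+a}\xi_1+J_p^*d_{A+a}\xi_2\big).$$
It has the form
$$\mathfrak F(p,u)=E_p+L_pu+Q_p(u,u).$$
Here $Q_p$ is algebraic and $L_0=L_A$. For small $T$, the operators $L_p$ are uniformly elliptic and asymptotic to the $L_{A_i}$. The term $E_p$ is the contraction of $F_A$ with a smooth family of tensors vanishing on $S$, so it is smooth in $p$ with values in $C^\infty_{-1}$.

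For $\nu\in\{\sigma,\mu\}$, both $-1$ and $2\nu$ exceed $\nu-1$. Hence $\mathfrak F$ is a smooth map from a neighbourhood of $0$ in $\mathcal X_\nu$ to $\mathcal Y_\nu$, where
$$\mathcal X_\nu=\mathbb R^d\times C^{1,\alpha}_\nu,\qquad\mathcal Y_\nu=C^{0,\alpha}_{\nu-1}.$$

Apply (E1) inductively to $L_pu=-E_p-Q_p(u,u)$ and to the difference of two such equations. This shows that zeros of $\mathfrak F$ in $\mathcal X_\nu$ have $u\in C^\infty_\nu$, and that the $C^{1,\alpha}_\nu$ and $C^\infty_\nu$ topologies agree on the zero set.

At a zero we have $d_{A+a}(F_{A+a}\wedge\Omega_p)=w_1F_{A+a}\wedge\omega_p^2=0$. By Lemma 2, $\xi_1$ and $\xi_2$ are harmonic. By Lemma 1 at weight $-1$, they vanish. So the zeros of $\mathfrak F$ are exactly the points $(p,0,0,a)$ such that $d_A^*a=0$ and $q(f_p,a)$ is an instanton.

**Step 2: one reduction for both weights.** The *deformation operator* is
$$\mathfrak L=d_0\mathfrak F,\qquad\mathfrak L(\dot p,u)=d_0E(\dot p)+L_Au .$$
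By Lemma 3 it is Fredholm at both weights, with the same index $d+\operatorname{ind}_\mu L_A$. This proves part 2.

By (E3), if $x\in\mathcal X_\sigma$ and $\mathfrak Lx\in\mathcal Y_\mu$, then $x\in\mathcal X_\mu$. So $W_1=\ker\mathfrak L$ is the same at both weights. Realise $W_2$ as a $\Gamma$-invariant complement of $\mathfrak L\mathcal X_\mu$ in $\mathcal Y_\mu$. The same implication gives $W_2\cap\mathfrak L\mathcal X_\sigma=0$. Since the indices agree, $W_2$ is also a complement at weight $\sigma$.

Choose a bounded equivariant projection $\Pi:\mathcal X_\sigma\to W_1$. At both weights, the map
$$\Psi:\mathcal X_\nu\times W_2\to W_1\times\mathcal Y_\nu,\qquad\Psi(x,y)=(\Pi x,\ \mathfrak F(x)-y),$$
has invertible derivative at $0$, so it is a local diffeomorphism. Using its inverse at weight $\mu$, define smooth equivariant maps near $0\in W_1$ by
$$(x(w),\mathrm{ob}(w))=\Psi^{-1}(w,0).$$
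An invariant cut-off extends $\mathrm{ob}$ to all of $W_1$ without changing it near $0$. For small $w$ we have $\Pi x(w)=w$ and $\mathfrak F(x(w))=\mathrm{ob}(w)$. Local injectivity of $\Psi$ at weight $\sigma$ gives:

> $(\ast)$ If $x\in\mathcal X_\sigma$ is small and $\mathfrak F(x)=0$, then $x=x(\Pi x)$ and $\mathrm{ob}(\Pi x)=0$.

**Step 3: the chart.** Let $\mathcal Z$ be a small invariant open neighbourhood of $0$ in $\mathrm{ob}^{-1}(0)$. For $w\in\mathcal Z$, write $x(w)=(p,0,0,a)$ and put $\chi[w]=q(f_p,a)$. By Step 1 and (1), we obtain continuous maps
$$\mathcal Z/\Gamma\xrightarrow{\ \chi\ }\mathcal M_\mu\xrightarrow{\ \mathrm{id}\ }\mathcal M_\sigma.\tag{5}$$
The second is bijective by Lemma 4.

The first is injective. If $\chi[w]=\chi[w']$, then $p=p'$ by Lemma 5(a). The isomorphism is then a gauge transformation of $P$, and it lies in $\Gamma$ by Lemma 6(b). Applying $\Pi$ gives $w'\in\Gamma w$.

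We now invert the composite near $[\mathbb A]$. Let $O$ be the intersection of $q^{-1}(\mathcal M_\sigma)$ with a small open neighbourhood of $(\mathrm{id},0)$ in $\mathcal D_S\times C^\infty_\sigma$. By (1), the set $V=q(O)$ is open in $\mathcal M_\sigma$, and $q:O\to V$ is a quotient map.

Lemmas 5(b) and 6(a) give a continuous map
$$O\to\mathcal X_\sigma,\qquad(f,a)\mapsto(p,a')\mapsto x=(p,0,0,\widehat{a'}),$$
whose values are small zeros of $\mathfrak F$. By Step 1, $\widehat{a'}$ is smooth, so the gauge transformation used is smooth by (2). By $(\ast)$, the point $w=\Pi x$ lies in $\mathcal Z$ and satisfies $\chi[w]=q(f,a)$. Since $w$ depends continuously on $(f,a)$, the inverse of the composite (5) is defined and continuous on $V$.

Over $V$, the two arrows in (5) are therefore continuous bijections between open subsets, and their composite is a homeomorphism. So both are homeomorphisms. The first is the chart required in part 1.

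Since $[\mathbb A]$ was arbitrary, the second shows that $\mathcal M_\mu\to\mathcal M_\sigma$ is a homeomorphism. Any two admissible rates can be compared with the same $\sigma$, which proves part 3. ∎

## 8. A remark on the weight $-5/2$

The following example is not needed for the proof. It shows that infinitesimal irreducibility alone does not force $k_i(-\frac52)=0$.

Let $E$ be a stable rank-two bundle on $\mathbb P^2$ with $c_1=0$ and $c_2=2$. Give $E$ and $T^*\mathbb P^2$ their Hermitian–Einstein metrics and pull them back to $\mathbb C^3\setminus0$. Multiply the second metric by $r^{-3}$ to remove the trace of its curvature. This gives two SU(2) cone instantons $V_1$ and $V_2$, whose holonomies around Hopf circles are $+1$ and $-1$.

Their sum is an Sp(2) cone instanton with complexified adjoint bundle
$$S^2V_1\oplus S^2V_2\oplus(V_1\otimes V_2).$$
The first two summands have no parallel sections, by stability. The third has none because its Hopf holonomy is $-1$. So this cone is infinitesimally irreducible.

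A harmonic representative of a class in $H^1(\mathbb P^2,E\otimes T^*\mathbb P^2)$ pulls back to a $(0,1)$-form with values in $V_1\otimes V_2$ that is killed by $\bar\partial$ and $\bar\partial^*$. Its norm scales as $r^{-3/2}\cdot r^{-1}$, so its real part solves $Lu=0$ with degree $-\frac52$. By the Euler sequence and Riemann–Roch, the holomorphic Euler characteristic of $E\otimes T^*\mathbb P^2$ is $-6$. Hence this cohomology group is nonzero, and $k(-\frac52)>0$.

## References

- [BH] D. Baraglia and P. Hekmati, *Moduli spaces of contact instantons*, Adv. Math. 294 (2016), 562–595.
- [DK] S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.
- [GW] D. Gutwein and Y. Wang, *The moduli space of conically singular instantons over an SU(3)-manifold*, arXiv:2604.06057.
- [HHN] M. Haskins, H.-J. Hein and J. Nordström, *Asymptotically cylindrical Calabi–Yau manifolds*, J. Differential Geom. 101 (2015), 213–265.
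- [J] D. Joyce, *Special Lagrangian submanifolds with isolated conical singularities. II. Moduli spaces*, Ann. Global Anal. Geom. 25 (2004), 301–352.
- [LM] R. B. Lockhart and R. C. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa (4) 12 (1985), 409–447.
- [Ma] S. P. Marshall, *Deformations of special Lagrangian submanifolds*, DPhil thesis, Oxford, 2002.
- [MP] V. G. Maz'ya and B. A. Plamenevskii, *Estimates in $L_p$ and in Hölder classes and the Miranda–Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary*, Math. Nachr. 81 (1978), 25–82.
- [MS] S. B. Myers and N. E. Steenrod, *The group of isometries of a Riemannian manifold*, Ann. of Math. 40 (1939), 400–416.
- [SF] E. Solé-Farré, doctoral thesis, Chapter I, as cited in [GW].
- [W1] Y. Wang, *Deformation of singular connections I: $G_2$-instantons with point singularities*, arXiv:1602.05701.
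- [W2] Y. Wang, *The spectrum of an operator associated with $G_2$-instantons with 1-dimensional singularities and Hermitian Yang–Mills connections with isolated singularities*, arXiv:1911.11979.
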